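\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rs}[1]{\langle #1\rangle}

\title{Double points of theta-duals and Prym-Torelli\\ for ramified Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a cyclic cover of a curve of genus $g\ge1$, totally ramified over at least seven points, is determined by its polarized Prym variety. The bound is independent of the genus, the degree and the local monodromies. For an arbitrary Galois group, twelve branch points suffice to recover the covering curve, and also the cover itself when the base is neither elliptic nor hyperelliptic. The reconstruction uses the quadratic terms of theta functions at the double points of the theta-dual of the Jacobian of the base.
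\end{abstract}

\section{Introduction}

How much of a cover of curves can be read from its polarized Prym variety depends on the amount of branching. For ramified double covers this is well understood. Marcucci and Pirola \cite{MP} proved generic injectivity of the Prym map in most cases, but with two or four branch points the map has fibers of positive dimension \cite{NO}. From six branch points on it is injective, by Ikeda \cite{Ik} over elliptic curves and by Naranjo and Ortega \cite{NO} in every positive genus. One is led to ask whether a fixed number of branch points also suffices in higher degree. We show that it does.

We work with smooth connected projective curves over $\CC$. Let $f:X\to Y$ be a Galois cover with group $G$, and assume throughout that $g=g(Y)\ge1$. The Prym variety
\[
P=P(f):=[\ker(\Nm_f:JX\to JY)]^0
\]
is polarized by the restriction $\Xi$ of the theta divisor of $JX$. Let $\mathcal R_{g,b}[d]$ be the moduli space of cyclic covers of degree $d$ of curves of genus $g$ with $b$ branch points, all of total ramification. The local monodromies are arbitrary generators of $G$. For $b>0$ the type of $\Xi$ is $\delta=(1,\ldots,1,d,\ldots,d)$, with $g$ entries equal to $d$, and we have the Prym map
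\[
\mathcal P_{g,b}[d]:\mathcal R_{g,b}[d]\longrightarrow\mathcal A^{\delta}_{(d-1)(g-1+b/2)}.
\]

Lange and Ortega \cite{LO} studied this map for equal local monodromies and showed that it is generically finite in most cases. Nakano \cite{Na} proved that a cyclic triple cover of an elliptic curve with four branch points is determined by its Prym variety together with the deck transformation. For \'etale cyclic covers, generic injectivity holds for $g\ge7$ \cite{BS}, and there are global results over hyperelliptic curves \cite{BNOS,Sh}. Our first theorem extends the injectivity theorem of Naranjo and Ortega to all degrees.

\begin{theorem}\label{thm:cyclic}
For all $g\ge1$, $d\ge2$ and $b\ge7$, the Prym map $\mathcal P_{g,b}[d]$ is injective.
\end{theorem}

The base curve and the branch points may be arbitrarily special. In prime degree we prove more: every isomorphism of polarized Prym varieties is induced, up to sign, by an isomorphism of covers (Theorem \ref{thm:prime}).

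The proof in \cite{NO} rests on a complete description of the base locus of $|\Xi|$, which comes from the theta-dual of $f^*JY$ in $JX$. In degree $d$, the points of this theta-dual correspond to direct images of rank $d$ with no theta divisor, and we do not classify them. We use only the double points. As in the work of Andreotti--Mayer \cite{AM} and Green \cite{Gr} on Jacobians, they provide quadrics of rank at most four, which here contain the Prym-canonical curve. In prime degree these quadrics first recover $Y$.

The argument then divides according to the degrees of the eigensheaves of $f_*\cO_X$. If no eigensheaf has degree $-1$, we recover a symmetric product of $X$ from the fixed divisors of pencils composed with $f$. Such fixed divisors also occur in the theta-dual computed in \cite[Proposition 3.1]{Sh}. If some eigensheaf has degree $-1$, as can happen for any fixed $b$ once the degree is large, those pencils are no longer complete. We then twist by divisors supported on the ramification points. This gives binomial equations, which we solve with the Cauchy--Davenport theorem.

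The strong form of the result in prime degree lets us pass to arbitrary groups.

\begin{theorem}\label{thm:galois}
Let $f:X\to Y$ and $f':X'\to Y'$ be Galois covers of curves of the same genus $g\ge1$, with isomorphic polarized Prym varieties. Suppose that $f$ has at least twelve branch points.
\begin{enumerate}
\item[\textup{(i)}] The curves $X$ and $X'$ are isomorphic.
\item[\textup{(ii)}] If $g\ge2$, and either $Y$ is not hyperelliptic or the group of $f$ has no subgroup of index two, then the covers $f$ and $f'$ are isomorphic.
\end{enumerate}
\end{theorem}

Neither seven nor twelve is claimed to be optimal; double covers show that four is too small in both theorems. We do not know whether (ii) holds for all groups over hyperelliptic curves. Injectivity refers to isomorphism classes, and we make no claim about the differential.

Section \ref{sec:prelim} recovers the deck transformations from $(P,\Xi)$ and fixes notation for eigensheaves. Section \ref{sec:theta} studies the double points of the theta-dual and settles the case of prime degree. Section \ref{sec:groups} deduces Theorems \ref{thm:cyclic} and \ref{thm:galois}.

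\section{Preliminaries and the deck transformations}\label{sec:prelim}

Put $n=g(X)$ and $A=f^*JY$. Then $A$ and $P$ are complementary, and the kernel of the polarization is $K(\Xi)=A\cap P$; see \cite[Chapter 12]{BL}. Let $V\subset H^0(K_X)$ be the space of forms of trace zero, so that $T_0P=V^*$. An automorphism of $X$ and its push-forward on $JX$ are denoted by the same letter. Objects attached to a second cover $f':X'\to Y'$ carry a prime. We always assume that $g(Y')=g$ and that $f$ is ramified.

Let $\Gamma(P,\Xi)$ be the group of automorphisms of $(P,\Xi)$ that are the identity on $K(\Xi)$. Part (i) below is the argument of \cite[Proposition 2.1]{BNOS} and \cite[Proposition 2.1]{BS}.

\begin{proposition}\label{prop:deck}
\begin{enumerate}
\item[\textup{(i)}] The elements of $\Gamma(P,\Xi)$ are the restrictions of the maps $\epsilon\tau$, with $\tau\in\Aut(X)$ and $\epsilon=\pm1$, that are the identity on $A$. Such a $\tau$ descends to an automorphism of $Y$ acting on $JY$ as $\epsilon$.
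\item[\textup{(ii)}] Let $\varphi:(P,\Xi)\to(P',\Xi')$ be an isomorphism, and let $1\ne\sigma\in G$ have $b\ge5$ fixed points. Then $\varphi\sigma\varphi^{-1}$ is the restriction of a unique $\sigma'\in G'$. It has the same order as $\sigma$ and has $b$ fixed points.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) An element of $\Gamma(P,\Xi)$ glues with $\mathrm{id}_A$ to a polarized automorphism of $JX$. By the Torelli theorem this is some $\epsilon\tau$. Conversely, if $\epsilon\tau$ is the identity on $A$, it preserves $P$ and fixes $A\cap P$ pointwise. In this situation $\Nm_f\circ\,\tau=\epsilon\Nm_f$. Hence $f(x_1)=f(x_2)$ implies $f(\tau x_1)\sim f(\tau x_2)$, and these points are equal because $g\ge1$.

(ii) By (i), $\varphi\sigma\varphi^{-1}$ is the restriction of some $\epsilon\sigma'$ that is the identity on $A'$, and $\sigma'\ne1$. Comparing traces on the first cohomology of the two Prym varieties, the Lefschetz formula gives
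\[
2-b-2g=\epsilon\bigl(2-\#\Fix(\sigma')\bigr)-2g.
\]
Since $b\ge5$, we get $\epsilon=1$ and $\#\Fix(\sigma')=b$. The induced automorphism of $Y'$ acts trivially on $JY'$ and has a fixed point, so it is the identity. Thus $\sigma'\in G'$. Finally, $G$ and $G'$ act faithfully on $P$ and $P'$.
\end{proof}

Suppose now that $G=\langle\sigma\rangle$ has prime order $p$, and that $\sigma$ has $b$ fixed points. Fix a primitive $p$-th root of unity $\zeta$. A function or form has \emph{weight} $c\in\ZZ/p$ if $\sigma^*$ multiplies it by $\zeta^c$. For each fixed point $z$ there is $\nu_z\in(\ZZ/p)^\times$ such that every nonzero rational function of weight $c$ has order congruent to $c\nu_z$ at $z$. Write
\[
f_*\cO_X=\bigoplus_{c\in\ZZ/p}L_c^{-1},
\]
with $L_c^{-1}$ of weight $c$, and let $\rs{a}\in\{0,\ldots,p-1\}$ be the residue of $a$. A local generator of $L_c^{-1}$ vanishes to order $\rs{c\nu_z}$ at $z$, and
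\[
d_c:=\deg L_c=\frac1p\sum_z\rs{c\nu_z}.
\]
Consequently
\begin{equation}\label{eq:degrees}
d_{c+c'}\le d_c+d_{c'},\qquad\text{and}\qquad d_c+d_{-c}=b,\quad d_c\ge b/p\quad\text{for }c\ne0.
\end{equation}
By duality $V=\bigoplus_{c\ne0}V_c$, where $V_c=H^0(K_Y\otimes L_c)$ consists of the forms of weight $-c$ and has dimension $g-1+d_c$. For $x\in X$, let $\ev_x\in V^*$ be evaluation at $x$, for some trivialization of $K_X$ there. If $x$ is not a fixed point, its restriction to $V_c$ is evaluation at $f(x)$, up to a nonzero factor.

We need two facts about $Y$. Below, $\alpha$ always denotes a point of $JY$.

\begin{lemma}\label{lem:raynaud}
Let $\cV$ be a bundle of rank two on $Y$ with $\chi(\cV)\le0$ and $H^0(\cV\otimes\alpha)\ne0$ for general $\alpha$. Then $\cV$ has a line subbundle of degree at least $g$.
\end{lemma}

\begin{proof}
By Raynaud \cite[Proposition 1.6.2]{Ray}, a semistable bundle of rank two with $\chi\le0$ has no sections after a general twist. So $\cV$ is unstable. If its destabilizing subbundle had degree at most $g-1$, so would the quotient, and a general twist of $\cV$ would have no sections.
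\end{proof}

\begin{lemma}\label{lem:span}
Let $M_1,M_2$ be line bundles on $Y$ of degree at least $g$, and let $U\subset JY$ be a dense open set. The products $st$, with $s\in H^0(M_1\otimes\alpha)$, $t\in H^0(M_2\otimes\alpha^{-1})$ and $\alpha\in U$, span $H^0(M_1\otimes M_2)$.
\end{lemma}

\begin{proof}
The pairs of divisors of such $s$ and $t$ form a family of dimension at least $\deg M_1+\deg M_2-g=\dim|M_1\otimes M_2|$. The sum map to $|M_1\otimes M_2|$ has finite fibers, so it is dominant.
\end{proof}

\section{The theta-dual and covers of prime degree}\label{sec:theta}

For a line bundle $L$ on $X$ put
\[
L_\alpha:=L\otimes f^*\alpha,\qquad \mu(L):=\min_\alpha h^0(L_\alpha).
\]
The theta-dual of $A$, in the sense of \cite{PP}, is the set of $\xi\in\Pic^{n-1}(X)$ with $\mu(\xi)\ge1$. We call $\xi$ a \emph{double point} if $\mu(\xi)=2$.

If $h^0(L_\alpha)=\mu(L)$, every section of $L_\alpha$ extends to first order along $A$. Its cup product with $T_0A$ is therefore zero, which means that
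\[
st\in V\qquad\text{for all } s\in H^0(L_\alpha),\ t\in H^0(K_X\otimes L_\alpha^{-1}).
\]
For a double point $\xi$ and such an $\alpha$, choose bases $s_1,s_2$ and $t_1,t_2$ of these two spaces. They define a quadratic form on $V^*$,
\[
q_{\xi,\alpha}(v)=v(s_1t_1)\,v(s_2t_2)-v(s_1t_2)\,v(s_2t_1).
\]
Let $\Lambda_\xi$ be the span of the forms $q_{\xi,\alpha}$, and let $Q\subset V^*$ be the common zero locus of all the $\Lambda_\xi$. Clearly $\ev_x\in Q$ for every $x\in X$.

\begin{proposition}\label{prop:intrinsic}
An isomorphism $\varphi:(P,\Xi)\to(P',\Xi')$ induces an isomorphism of torsors
\[
\Pic^{n-1}(X)/A\longrightarrow\Pic^{n-1}(X')/A',\qquad \xi\longmapsto\xi',
\]
over the map $JX/A=P/K(\Xi)\to P'/K(\Xi')=JX'/A'$ given by $\varphi$. It satisfies $\mu(\xi)=\mu(\xi')$. Identifying $V$ with $V'$ through $\varphi$, we have $\Lambda_\xi=\Lambda_{\xi'}$ at double points, and hence $Q=Q'$. Replacing $\varphi$ by $-\varphi$ replaces $\xi'$ by $K_{X'}\otimes\xi'^{-1}$.
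\end{proposition}

\begin{proof}
Let $\theta$ be the section defining $\Theta=W_{n-1}(X)$. Let $\Xi_\xi$ be the pullback of $\cO(\Theta)$ under the map $P\to\Pic^{n-1}(X)$, $w\mapsto\xi\otimes w$. The assignment $\xi\mapsto\Xi_\xi$ identifies $\Pic^{n-1}(X)/A$ with the variety of line bundles on $P$ of class $\Xi$. Define $\xi'$ by $\varphi^*\Xi'_{\xi'}=\Xi_\xi$. The last assertion follows from the symmetry of $\Theta$.

The pullback of $\cO(\Theta)$ to $A\times P$ is an external product $\Theta_A\boxtimes\Xi_\xi$. The section $\theta$ defines an isomorphism $H^0(A,\Theta_A)^*\to H^0(P,\Xi_\xi)$; see \cite{Mu} and \cite[Proposition 2.4]{BNR}. Hence the sections $\theta_\alpha(w)=\theta(\xi_\alpha\otimes w)$ span $H^0(P,\Xi_\xi)$ as $\alpha$ runs through any dense open set.

By the Riemann--Kempf theorem \cite[Chapter VI]{ACGH}, the leading term of $\theta$ at $\xi_\alpha$ is the nonzero polynomial $\det(s_it_j)$, of degree $h^0(\xi_\alpha)$. If $h^0(\xi_\alpha)=\mu(\xi)$, the entries lie in $V$, so this polynomial stays nonzero on $T_0P$. Thus $\mu(\xi)$ is the least multiplicity at $0$ of a section of $\Xi_\xi$. If it equals two, $\Lambda_\xi$ is the space of quadratic terms at $0$ of these sections. Both descriptions involve only $P$ and $\Xi_\xi$.
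\end{proof}

The quadrics impose conditions coming from line bundles of every degree.

\begin{proposition}\label{prop:rank}
Let $v\in Q$ and let $L$ be any line bundle on $X$. For general $\alpha$, the bilinear form $(s,t)\mapsto v(st)$ on $H^0(L_\alpha)\times H^0(K_X\otimes L_\alpha^{-1})$ has rank at most one.
\end{proposition}

\begin{proof}
Let $k$ and $l$ be the dimensions of the two spaces for general $\alpha$. We may assume $k,l\ge2$. Let $D$ and $D'$ be general effective divisors of degrees $k-2$ and $l-2$, and put $\xi=L(D'-D)$. By Riemann--Roch, $\deg\xi=n-1$, and for general $\alpha$ the spaces
\[
H^0(\xi_\alpha)=H^0(L_\alpha(-D)),\qquad H^0(K_X\otimes\xi_\alpha^{-1})=H^0(K_X\otimes L_\alpha^{-1}(-D'))
\]
have dimension two. So $\xi$ is a double point, and our form is degenerate on this pair of planes. Evaluations at general points span $H^0(L_\alpha)^*$. Hence the lines $\bigwedge^2H^0(L_\alpha(-D))$ span $\bigwedge^2H^0(L_\alpha)$ as $D$ varies, and likewise for $D'$. Therefore all $2\times2$ minors of the form vanish.
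\end{proof}

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:prime}
Let $f$ and $f'$ be cyclic covers of prime degree $p$ of curves of genus $g\ge1$. Let $\sigma$ generate the group of $f$ and have $b\ge7$ fixed points. For every isomorphism $\varphi:(P,\Xi)\to(P',\Xi')$ there is an isomorphism $\psi:X\to X'$ with $\varphi=\pm\psi_*|_P$ and $\psi\sigma\psi^{-1}=\sigma'$, where $\sigma'$ is given by Proposition \ref{prop:deck}.
\end{theorem}

We identify $V$ with $V'$ through $\varphi$, and use $\sigma'$ to define weights on $X'$. Then $V_c=V_c'$, so $d_c=d_c'$ for all $c$.

For $m=1,2$ put
\[
e_m:=n-1-p(g+m-1)=\tfrac12(p-1)b-mp.
\]
Let $Z_m\subset\Pic^{n-1}(X)/A$ be the set of classes $f^*N(E)$, where $\deg N=g+m-1$ and $E$ is effective of degree $e_m$. It is an image of the symmetric product $X^{(e_m)}$. The next lemma is a form of the extended Torelli theorem of Martens \cite{Ma}, which is used in the same way in \cite{NO}.

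\begin{lemma}\label{lem:martens}
Assume that $e_m\ge1$ and that $d_c\ge m$ for all $c\ne0$.
\begin{enumerate}
\item[\textup{(i)}] For general $E$ and $\alpha$, the bundle $\xi=f^*N(E)$ satisfies $H^0(\xi_\alpha)=H^0(N\otimes\alpha)$, and $\mu(\xi)=m$.
\item[\textup{(ii)}] If $\xi\mapsto\xi'$ maps $Z_m$ into $Z_m'$, then the conclusion of Theorem \ref{thm:prime} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For $c\ne0$ we have $\deg(N\otimes L_c^{-1})\le g-1$. So for general $\alpha$, the bundle $f^*(N\otimes\alpha)$ has $h^0=m$ and $h^1=m+e_m$. Adding $e_m$ general points does not change $h^0$, which gives (i).

In the situation of (i), $E$ is the common fixed divisor of the systems $|\xi_\alpha|$ for general $\alpha$. If also $\xi=f^*N_1(E_1)$ with the same degrees, then $H^0(N_1\otimes\alpha)$ fills $H^0(\xi_\alpha)$. Hence $E_1\le E$, and so $E_1=E$. Thus $X^{(e_m)}\to Z_m$ is birational, and the same holds for $X'$.

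Under the hypothesis of (ii), $Z_m$ maps onto $Z_m'$ by dimension, so the two symmetric products are birational. We obtain an isomorphism of Albanese varieties $\Phi:JX\to JX'$. It lifts the map $JX/A\to JX'/A'$ given by $\varphi$, and takes $W_{e_m}(X)$ to a translate of $W_{e_m}(X')$. By Poincar\'e's formula, the classes $\Phi^*\Theta'$ and $\Theta$ have the same $k$-th power for $k=n-e_m$. Diagonalize the first positive Hermitian form with respect to the second. Every product of $k$ of the $n$ eigenvalues equals $1$, and $0<k<n$, so all of them equal $1$.

Hence $\Phi$ is polarized, and $\Phi=\pm\psi_*$ by the Torelli theorem. Since $\Phi(A)=A'$, we have $\Phi(P)=P'$. The maps $\Phi|_P$ and $\varphi$ agree modulo the finite group $K(\Xi')$, so they are equal. Finally, $\psi\sigma\psi^{-1}$ and $\sigma'$ agree on $P'$ and on $A'$, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime} for $p=2$]
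This is the argument of \cite{NO}. Apply Lemma \ref{lem:raynaud} to $f_*\xi$. It shows that $\mu(\xi)\ge1$ if and only if $\xi\in Z_1$, and likewise for $f'$. Proposition \ref{prop:intrinsic} and Lemma \ref{lem:martens} with $m=1$ give the result.
\end{proof}

From now on $p$ is odd. We first recover the base curve.

\begin{lemma}\label{lem:base}
There is an identification $Y'=Y$ with the following property. Let $x'\in X'$ be general, with image $y\in Y$, and let $d_c\ge3$. Then the restriction of $\ev_{x'}$ to $V_c=H^0(K_Y\otimes L_c)$ is a nonzero multiple of evaluation at $y$.
\end{lemma}

\begin{proof}
Put $v=\ev_{x'}$. Then $v\in Q'=Q$, and all restrictions $v_c=v|_{V_c}$ are nonzero. Since $b\ge7$, by \eqref{eq:degrees} there is an index $j$ with $d_j\ge4$. We apply Proposition \ref{prop:rank} to $L=f^*N$ with $\deg N=g+1$. For general $\alpha$ we have $h^0(N\otimes\alpha)=2$, and
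\[
H^0(K_X\otimes L_\alpha^{-1})=\bigoplus_cH^0(K_Y\otimes L_c\otimes N^{-1}\otimes\alpha^{-1}).
\]

The class $v_j\in H^1(L_j^{-1})$ defines a nonsplit extension
\[
0\to L_j^{-1}\to\cV\to\cO_Y\to0.
\]
The coboundary map $H^0(N\otimes\alpha)\to H^1(L_j^{-1}\otimes N\otimes\alpha)$ is a restriction of the form in Proposition \ref{prop:rank}, so it has a kernel. Thus $H^0(\cV\otimes N\otimes\alpha)\ne0$, whereas $\chi(\cV\otimes N)=4-d_j\le0$. By Lemma \ref{lem:raynaud}, $\cV$ has a line subbundle of degree at least $-1$. It maps nontrivially to $\cO_Y$, and the extension does not split, so it is $\cO_Y(-y)$ for some $y$. This says that $v_j$ is a multiple of evaluation at $y$.

Both $K_Y\otimes L_j$ and $K_{Y'}\otimes L_j'$ are very ample, and we have shown that the image of $Y'$ in $\PP(V_j^*)$ lies on the image of $Y$. This identifies $Y'$ with $Y$.

Now let $d_c\ge3$, and let $\alpha$ be general. Choose $s_1\in H^0(N\otimes\alpha)$ and $t_1\in H^0(K_Y\otimes L_j\otimes N^{-1}\otimes\alpha^{-1})$ that do not vanish at $y$, and let $s_2\in H^0(N(-y)\otimes\alpha)$. Then $v(s_1t_1)\ne0$ and $v(s_2t_1)=0$. The rank condition forces $v(s_2t)=0$ for every $t\in H^0(K_Y\otimes L_c\otimes N^{-1}\otimes\alpha^{-1})$. By Lemma \ref{lem:span}, $v_c$ vanishes on $H^0(K_Y\otimes L_c(-y))$.
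\end{proof}

\subsection*{The case where $d_c\ge2$ for all $c\ne0$}

\begin{lemma}\label{lem:composed}
Let $\xi\in\Pic^{n-1}(X)$ be a double point. Suppose that for general $\alpha$ the ratio of two independent sections of $\xi_\alpha$ is $\sigma$-invariant. Then $\xi\in Z_2$.
\end{lemma}

\begin{proof}
Put $\cV=f_*\xi$. For $\alpha$ in a dense open set $U$, there is a line subbundle $M(\alpha)\subset\cV$ such that $H^0(\cV\otimes\alpha)=H^0(M(\alpha)\otimes\alpha)$ has dimension two. In particular, $\cV\otimes\alpha(-y)$ has a nonzero section for every $y$. If $\beta=\alpha(y_1-y)$ also lies in $U$, this is a section of $\cV\otimes\beta$ as well, so $M(\alpha)=M(\beta)$. Two general points of $JY$ are joined by a chain of $g$ such steps inside $U$. Hence $M(\alpha)$ is a fixed subbundle $M$ for general $\alpha$.

Since $h^0(M\otimes\alpha)=2$ for general $\alpha$, we have $\deg M=g+1$. The inclusion $M\subset f_*\xi$ gives $\xi=f^*M(E)$ with $E$ effective.
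\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prime} when all $d_c\ge2$]
We have $e_2\ge(3p-7)/2\ge1$. Let $\xi=f^*N(E)$ be a general point of $Z_2$. It is a double point by Lemma \ref{lem:martens}(i). For general $\alpha$, the sections $s$ of $\xi_\alpha$ come from $N\otimes\alpha$. The sections $t$ of $K_X\otimes\xi_\alpha^{-1}$ lie in
\[
\bigoplus_{d_c\ge3}H^0(K_Y\otimes L_c\otimes N^{-1}\otimes\alpha^{-1}),
\]
because the omitted summands vanish.

For $y\in Y$, let $\Pi_y\subset V^*$ be the linear space of those $v$ whose restriction to $V_c$ is a multiple of evaluation at $y$ whenever $d_c\ge3$. For $v\in\Pi_y$ we have $v(st)=s(y)\ell(t)$ with a linear form $\ell$. Hence $\Lambda_\xi=\Lambda_{\xi'}$ vanishes on $\Pi_y$.

By Lemma \ref{lem:base}, for general $x\in X'$ the space $\Pi_{f'(x)}$ contains $\ev_x+\ev_{\sigma'x}$. Evaluate $q_{\xi',\alpha}$ on this vector. With bases $s_1,s_2$ and $t_1,t_2$ now taken on $X'$, we get
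\[
\bigl(s_1(x)s_2(\sigma'x)-s_2(x)s_1(\sigma'x)\bigr)\bigl(t_1(x)t_2(\sigma'x)-t_2(x)t_1(\sigma'x)\bigr)=0.
\]
So $s_1/s_2$ or $t_1/t_2$ is $\sigma'$-invariant. Both conditions are closed in $\alpha$, so one of them holds for general $\alpha$. By Lemma \ref{lem:composed}, either $\xi'$ or $K_{X'}\otimes\xi'^{-1}$ lies in $Z_2'$.

Since $Z_2$ is irreducible and $Z_2'$ is closed, one alternative holds for all $\xi\in Z_2$. After replacing $\varphi$ by $-\varphi$ if necessary, Lemma \ref{lem:martens}(ii) applies.
\end{proof}

\subsection*{The case where some $d_c$ equals $1$}

After changing $\zeta$ we may assume that $d_1=1$, so that $d_{-1}=b-1$. Put
\[
T:=\{c\in\ZZ/p:d_c\ge2\}.
\]

\begin{lemma}\label{lem:large}
The complement of $T$ in $\ZZ/p$ has fewer than $p/3$ elements.
\end{lemma}

\begin{proof}
Let $I=\{c:d_c=1\}$. By \eqref{eq:degrees}, a sum of $b-2$ elements of $I\cup\{0\}$ has $d_c\le b-2$, so it does not lie in $-I$. The Cauchy--Davenport theorem says that $|S_1+S_2|\ge\min(p,|S_1|+|S_2|-1)$ for nonempty subsets of $\ZZ/p$. It gives $(b-2)|I|+1\le p-|I|$. Thus $1\le|I|\le(p-1)/6$, so $p\ge7$ and $|I|+1\le(p+5)/6<p/3$.
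\end{proof}

Fix a general $x'\in X'$, put $v=\ev_{x'}$, and choose $x\in X$ over its image $y\in Y$. We may assume that $y$ is not a branch point of $f$. Call $c\ne0$ \emph{good} if
\[
v|_{V_c}=u_c\,\ev_x|_{V_c}\qquad\text{for some }u_c\in\CC^*.
\]
By Lemma \ref{lem:base}, every $c$ with $d_c\ge3$ is good.

\begin{lemma}\label{lem:binomial}
Let $i\ne0$ satisfy $d_i\le b-3$, and let $j,j-i\in T$. Then $-1-i\in T$. If $j-i$ and $-1-i$ are good, then $j$ is good and
\[
u_j\,u_{-1-i}=u_{-1}\,u_{j-i}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:degrees}, $d_{-1-i}\ge b-1-d_i\ge2$. The set $S$ of fixed points $z$ with $\rs{j\nu_z}<\rs{i\nu_z}$ has $d_i+d_{j-i}-d_j$ elements. Since $d_{j-i}\ge2$, we can choose $R\subset S$ with
\[
|R|=\max(0,d_i+2-d_j).
\]
Since $d_j\ge2$, we have $|R|\le d_i$. Take $N$ of degree $g+d_i$ on $Y$, and put
\[
L=f^*N\Bigl(-\sum_{z\in R}\rs{i\nu_z}z\Bigr).
\]
Then $f_*L=\bigoplus_cM_c$ and $f_*(K_X\otimes L^{-1})=\bigoplus_cK_Y\otimes M_c^{-1}$, where
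\[
M_c=N\otimes L_c^{-1}(-f(R_c)),\qquad R_c=\{z\in R:\rs{c\nu_z}<\rs{i\nu_z}\}.
\]
We have $R_0=R_j=R$ and $R_i=\varnothing$. Therefore
\[
\deg M_0\ge g,\qquad\deg M_i=g,\qquad\deg M_j\le g-2,\qquad\deg M_{-1}\le g-2,
\]
and $M_0\otimes M_j^{-1}=L_j$.

For general $\alpha$, take $s_a\in H^0(M_a\otimes\alpha)$ for $a=0,i$, and $t_c\in H^0(K_Y\otimes M_c^{-1}\otimes\alpha^{-1})$ for $c=j,-1$. All four bundles have degree at least $g$, so $s_i$ and $t_{-1}$ can be chosen not to vanish at $y$. We have $s_at_c\in V_{c-a}$, and Proposition \ref{prop:rank} gives
\[
v(s_0t_j)\,v(s_it_{-1})=v(s_0t_{-1})\,v(s_it_j).
\]
The same identity holds with $\ev_x$ in place of $v$. Since $-1$, $j-i$ and $-1-i$ are good, it follows that
\[
v(s_0t_j)=\frac{u_{-1}u_{j-i}}{u_{-1-i}}\,\ev_x(s_0t_j).
\]
By Lemma \ref{lem:span}, the products $s_0t_j$ span $H^0(K_Y\otimes L_j)=V_j$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:prime}]
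Let $d_j=2$ and put $i=j+1$. Then $i\ne0$ and $d_i\le3\le b-3$. Moreover $j-i=-1$, and $d_{-1-i}\ge b-4\ge3$. By Lemma \ref{lem:binomial}, $j$ is good. So every element of $T$ is good.

Lemma \ref{lem:binomial} now shows that, for $d_i\le b-3$, the ratio $u_{j-i}/u_j$ is independent of the choice of $j$ with $j,j-i\in T$. If $d_i>b-3$, then $d_{-i}\le2$, and the same conclusion follows by using $-i$. Denote this ratio by $\kappa_i$.

By Lemma \ref{lem:large}, any three translates of $T$ have a common point. Hence $\kappa_i$ is defined for all $i$, and $\kappa_{i+i'}=\kappa_i\kappa_{i'}$. Thus $\kappa$ is a character of $\ZZ/p$. Replacing $x$ by $\sigma^kx$ multiplies $u_c$ by $\zeta^{kc}$, up to a common factor. So for a suitable $x$ over $y$, all $u_c$ with $c\in T$ are equal.

Put $V_T=\bigoplus_{c\in T}V_c$. We have shown that $X$ and $X'$ have the same image in $\PP(V_T^*)$. Both curves map birationally onto it, because $V_{-1}$ embeds the base and two different weights separate the points of a general fiber. This gives an isomorphism $\psi:X\to X'$ with $\psi\sigma=\sigma'\psi$. The automorphism $\varphi_0=\psi_*^{-1}\varphi$ of $(P,\Xi)$ commutes with $\sigma$. It fixes a nondegenerate irreducible curve of $\PP(V_T^*)$ pointwise, so it acts on $V_T$ by a scalar $\lambda$.

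It remains to show that $\varphi_0=\pm1$. This automorphism has finite order, and it acts $\mathbb Q(\zeta)$-linearly on $H^1(P,\mathbb Q)$. Therefore its characteristic polynomials on the $\sigma$-eigenspaces $H_c=V_c\oplus\overline{V_{-c}}$, $c\ne0$, are Galois conjugate. By Lemma \ref{lem:large} there is $c\in T\cap(-T)$. For this $c$ the polynomial is
\[
(t-\lambda)^{g-1+d_c}(t-\bar\lambda)^{g-1+d_{-c}},\qquad d_c,d_{-c}\le b-2.
\]
On $H_{-1}$, the eigenvalue $\lambda$ has multiplicity at least $g-1+(b-1)$. This forces $\lambda=\bar\lambda$, so $\lambda=\pm1$. All the conjugate polynomials are then powers of $t-\lambda$, and $\varphi_0=\lambda$.
\end{proof}

\section{Arbitrary groups and the proofs of Theorems \ref{thm:cyclic} and \ref{thm:galois}}\label{sec:groups}

Let $G$ be arbitrary, and let $h\in G$ have prime order $p$ and at least seven fixed points. Write $\pi:X\to\bar X=X/\langle h\rangle$, and let
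\[
P_h=(1-h)JX=(1-h)P
\]
be the Prym variety of $\pi$. Theorem \ref{thm:prime} will recover $X$ from $P_h$. The next two lemmas control the other elements of $G$.

\begin{lemma}\label{lem:two}
Let $D,D'$ be effective divisors of degree two on $X$ with $D'-D\in\pi^*J\bar X$, and suppose that $D$ contains no fixed point of $h$. Then either $D=D'$, or $p=2$ and $D$ is a fiber of $\pi$.
\end{lemma}

\begin{proof}
Let $L_c$ and $d_c$ refer to $\pi$. For some $\beta\in J\bar X$ there is a rational section $u$ of $\pi^*\beta$ with divisor $D'-D$. Its component $u_c$ of weight $c$ is a section of $\beta\otimes L_c^{-1}(\pi_*D)$. Hence $u_c=0$ whenever $d_c\ge3$. By \eqref{eq:degrees} there is at least one such $c$, and there are at least two if $p$ is odd.

If $u$ has no pole, then $D=D'$. If some fiber of $\pi$ contains exactly one pole of $u$, then every $u_c$ has a pole there, which is impossible. Otherwise $D=x+h^kx$ with $h^k\ne1$, and $u$ has simple poles at both points. The residue of $u_c$ is then proportional to $\rho_1+\zeta^{-kc}\rho_2$ with $\rho_1\rho_2\ne0$. It vanishes for at most one $c$. So $p=2$, and $D$ is a fiber.
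\end{proof}

\begin{lemma}\label{lem:transport}
Let $\tau,\tau'\in\Aut(X)$ and $\epsilon=\pm1$ satisfy $(1-h)(\tau-\epsilon\tau')(1-h)=0$ on $JX$. Then $\tau'\in\{\tau,h\tau h\}$ if $\epsilon=1$, and $\tau'\in\{\tau h,h\tau\}$ if $\epsilon=-1$. If $p$ is odd, then $\epsilon=1$ and $\tau'=\tau$.
\end{lemma}

\begin{proof}
The image of $(\tau-\epsilon\tau')(1-h)$ is connected and killed by $1-h$, so it lies in $\pi^*J\bar X$. Apply this map to $x-z$, where $x$ is general and $z$ is fixed by $h$. We get
\[
\tau x-\tau hx-\epsilon(\tau'x-\tau'hx)\in\pi^*J\bar X.
\]

For $\epsilon=1$, use Lemma \ref{lem:two} with $D=\tau x+\tau'hx$ and $D'=\tau hx+\tau'x$. If $D=D'$, then $\tau x=\tau'x$. If $D$ is a fiber, then $p=2$ and $\tau'hx=h\tau x$.

For $\epsilon=-1$, take $D=\tau x+\tau'x$ and $D'=\tau hx+\tau'hx$. If $D=D'$, then $\tau'x=\tau hx$ and $\tau x=\tau'hx$, so $\tau'=\tau h$ and $h^2=1$. If $D$ is a fiber, then $p=2$ and $\tau'x=h\tau x$.
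\end{proof}

\begin{proposition}\label{prop:common}
Let $h\in G$ be as above, and let $\varphi:(P,\Xi)\to(P',\Xi')$ be an isomorphism. Then $X'$ can be identified with $X$ so that $h\in G'$ and the following holds. Suppose that $\tau\in G$ and $\varphi\tau\varphi^{-1}=\epsilon\tau'|_{P'}$, with $\epsilon$ and $\tau'$ as in Proposition \ref{prop:deck}(i). Then $\tau,\tau',\epsilon$ satisfy the hypothesis of Lemma \ref{lem:transport}. The same holds with the two covers exchanged.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:deck}(ii), $\varphi h\varphi^{-1}$ comes from some $h'\in G'$ of order $p$ with the same number of fixed points. So $\varphi$ restricts to a polarized isomorphism $P_h\to P_{h'}$. The quotients $X/\langle h\rangle$ and $X'/\langle h'\rangle$ have the same genus by Riemann--Hurwitz, and this genus is at least $g$. By Theorem \ref{thm:prime} we may identify $X'$ with $X$ so that $h'=h$ and, after changing the sign of $\varphi$ if necessary, $\varphi|_{P_h}=\mathrm{id}$.

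For $w\in P_h$ we have $\varphi(\tau w)=\epsilon\tau'w$. Apply $1-h$. It commutes with $\varphi$ and has image in $P_h$, so $(1-h)\tau w=\epsilon(1-h)\tau'w$. Since $P_h=(1-h)JX$, this is the required identity. The situation is symmetric in $f$ and $f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Let $f,f'\in\mathcal R_{g,b}[d]$, and let $\varphi$ be an isomorphism of their polarized Prym varieties. A generator $\sigma$ of $G$ has $b\ge7$ fixed points. By Proposition \ref{prop:deck}(ii), $\varphi\sigma\varphi^{-1}$ comes from an element $\sigma'\in G'$ of order $d$, which therefore generates $G'$.

Let $p$ be a prime dividing $d$, and apply Proposition \ref{prop:common} to $h=\sigma^{d/p}$. Lemma \ref{lem:transport} with $\epsilon=1$ gives $\sigma'=\sigma$, or else $p=2$ and $\sigma'=h\sigma h=\sigma$. Thus $G=G'$ in $\Aut(X)$, and the two covers are isomorphic.
\end{proof}

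\begin{proof}[Proof of Theorem \ref{thm:galois}]
Let $m_1,\ldots,m_b$ be the ramification indices over the $b\ge12$ branch points of $f$. Then
\[
\sum_{1\ne\tau\in G}\#\Fix(\tau)=|G|\sum_{k=1}^b\Bigl(1-\frac1{m_k}\Bigr)\ge6|G|.
\]
So some $\tau\ne1$ has at least seven fixed points, and so does a power $h$ of $\tau$ of prime order. Proposition \ref{prop:common} identifies $X'$ with $X$, which proves (i).

For $\tau\in G$, write $\varphi\tau\varphi^{-1}=\epsilon\tau'|_{P'}$, where $\tau'$ acts on $A'$ as $\epsilon$. By Lemma \ref{lem:transport}, $\tau\in\langle h\rangle\tau'\langle h\rangle$. Since $h\in G'$ acts trivially on $A'$, the element $\tau$ also acts on $A'$ as $\epsilon$. Thus $G$ acts on $A'$ through a character with values in $\{\pm1\}$. By symmetry, $G'$ acts on $A$ through such a character.

Assume the hypotheses of (ii). If $G$ has no subgroup of index two, the first character is trivial. If $Y$ is not hyperelliptic, no automorphism of $Y$ acts as $-1$ on $JY$, so the second character is trivial by Proposition \ref{prop:deck}(i). Now $A$ and $A'$ are the identity components of the fixed loci of $G$ and $G'$ in $JX$, and both have dimension $g$. In either case we get $A=A'$.

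Since $g\ge2$, Proposition \ref{prop:deck}(i) shows that $G$ is the group of all automorphisms of $X$ acting trivially on $A$. The same is true of $G'$. Hence $G=G'$, and the covers are isomorphic.
\end{proof}

\end{document}
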